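\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{examples}[subsection]{Examples}

\newcommand{\defn}{\textbf}
\newcommand{\Loop}{\ensuremath{\mathsf{Loop}}}
\newcommand{\Gp}{\ensuremath{\mathsf{Gp}}}
\newcommand{\Ab}{\ensuremath{\mathsf{Ab}}}
\newcommand{\gp}{\operatorname{\mathsf{gp}}}
\newcommand{\Fib}{\operatorname{\mathsf{Fib}}}
\newcommand{\B}{\ensuremath{\mathcal{B}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Associators and homotopy groups}
\author{Claude}
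\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homology of loops relative to the variety of groups in all degrees: it consists of the homotopy groups of the two-dimensional complex built from the multiplication table. For the two-element loop one finds the homotopy groups of the $2$-sphere. The relative commutators which characterise higher central extensions of loops receive a similar interpretation. Every connected two-dimensional complex occurs up to homotopy, and Whitehead's asphericity question becomes equivalent to a question about associators in free loops. We also prove that all loops have cohomological dimension at most two, and that those of dimension at most one are free.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the homology theory which categorical Galois theory attaches to the failure of the associative law. Everaert and Van~der Linden~\cite{EVdL} identified the associator of loops with the commutator relative to the subvariety of groups, and deduced a Hopf formula for the second homology. We determine this homology for all loops and in all degrees. It turns out to coincide with the unstable homotopy of two-dimensional complexes.

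\subsection*{Homology relative to a subvariety}

A \defn{loop} is a set with a unital multiplication such that, given any two of $x$, $y$, $z$, the equation $xy=z$ has a unique solution for the third. With the two divisions as additional operations, loops form a semi-abelian variety $\Loop$. Let $\B$ be a subvariety and $I\colon\Loop\to\B$ its reflector. The free loop comonad provides each loop $B$ with a simplicial resolution $F_{\bullet}\to B$, and the \defn{homology of $B$ relative to $\B$} is
\begin{equation}\label{Homology}
H_{n+1}(B,\B)=\pi_{n}(IF_{\bullet}),\qquad n\geq 0.
\end{equation}
(The definition in~\cite{Baer} uses the Moore complex. As for simplicial groups, its homology is the homotopy of the underlying simplicial set at the base point $1$.)

We are mainly interested in the reflector $\gp\colon\Loop\to\Gp$ to the variety of groups. It divides a loop $A$ by the normal subloop $[A,A,A]$ generated by the \defn{associators} $((xy)z)/(x(yz))$. If $B=F/K$ with $F$ free, then by~\cite[Section~4]{EVdL}
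\begin{equation}\label{Hopf}
H_{2}(B,\Gp)\cong\frac{K\cap[F,F,F]}{[K,F,F]},
\end{equation}
where $[K,F,F]$ is normally generated by the associators with an entry in $K$. The higher Hopf formulae of Everaert, Gran and Van~der Linden~\cite{EGVdL} express the other groups $H_{n}(B,\Gp)$ by means of higher central extensions. All of these are subquotients of free loops, and the formulae give little indication of their structure. To our knowledge, the groups of degree $n\geq3$ have not been computed for any non-trivial finite loop.

\subsection*{The projective plane of a loop}

Let $PB$ be the complex with one vertex, an edge for each element $x\neq1$ of $B$, and a triangle with sides $x$, $y$ and $xy$ for each pair of such elements. (A side labelled $1$ is collapsed to the vertex.) Our main result, Theorem~\ref{Theorem-Main}, is a natural isomorphism
\[
H_{n}(B,\Gp)\cong\pi_{n}(PB),\qquad n\geq1.
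\]
Hence the quotient~\eqref{Hopf} is always a free abelian group, and its rank determines all higher homology groups. If one of the groups of degree $n\geq 2$ vanishes then they all do, and for a non-trivial finite loop none does. For the two-element group $C_{2}$ the complex $PC_{2}$ is the real projective plane, so that
\[
H_{n}(C_{2},\Gp)\cong\pi_{n}(\Sph^{2}),\qquad n\geq2.
\]

Behind this lies a statement about loops alone: the multiplication table of a loop is an \emph{aspherical presentation} of it (Theorem~\ref{Theorem-Resolution}). This gives an explicit model for the homology relative to every subvariety, and shows that all loops have cohomological dimension at most two. We complement it with the analogue of the Stallings--Swan theorem~\cite{Stallings, Swan}: a loop of cohomological dimension at most one is free (Theorem~\ref{Theorem-Free}).

\subsection*{Commutators and asphericity}

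The relative commutators themselves are also visible in the functor $P$. If a loop $A$ is the product of two normal subloops $M$ and~$N$, then their relative commutator is the associator subloop $[M,N,A]$ by~\cite{EVdL}, and we obtain
\[
\frac{M\cap N}{[M,N,A]}\cong\pi_{2}\bigl(P(A/M)\times P(A/N),\,PA\bigr).
\]
This is an instance of a homotopical criterion for centrality which is valid in all dimensions (Theorem~\ref{Theorem-Commutator}).

In the other direction, every connected two-dimensional complex is homotopy equivalent to some $PB$. Whitehead~\cite{Whitehead} asked whether a connected subcomplex of an aspherical two-dimensional complex is aspherical. We prove that this holds if and only if the vanishing of~\eqref{Hopf} is inherited by subloops (Corollary~\ref{Corollary-Whitehead}). We do not decide the question itself, nor do we compute any new homotopy group of a sphere.

\subsection*{Earlier work}

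The complex $PB$ is the discrete case of the projective plane of an $H$-space. Stasheff~\cite{Stasheff} relates maps out of such a projective plane to $H$-maps into a loop space (in the topological sense), which explains why $PB$ is the right candidate. What has to be shown is that resolving $B$ by free algebras, divisions included, creates no further cells. For this we use the free completion of partial loops due to Bates~\cite{Bates} and Evans~\cite{Evans}.

The relation between associators and $3$-cocycles of groups, which underlies the case where $n=2$ and $B$ is a group, goes back to Eilenberg and Mac~Lane~\cite{EM}. The (co)homology of loops with abelian coefficients was studied by Johnson and Leedham-Green~\cite{JLG}, and we claim no novelty for the case $\B=\Ab$; see~\cite{CCG} for recent low-dimensional computations with quasigroups. A version of~\eqref{Hopf} for simplicial loops appears in~\cite{DEG}. Descriptions of homotopy groups by commutators \emph{in groups} were found by Brown and Loday~\cite{BL}, Wu~\cite{Wu}, and Ellis and Mikhailov~\cite{EllisM}. They involve a group together with a chosen family of normal subgroups, and we do not use them.

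\subsection*{Structure of the text}

Section~\ref{Section-Partial} collects what we need on partial loops. The resolution and the main theorem are established in Section~\ref{Section-Homology}, and Section~\ref{Section-Commutator} treats higher central extensions. In Section~\ref{Section-Whitehead} we realise two-dimensional complexes by loops, and in Section~\ref{Section-Free} we characterise the free loops. Section~\ref{Section-Example} works out the homology of finite loops.

\section{Partial loops}\label{Section-Partial}

A \defn{partial loop} is a pointed set $(Q,1)$ together with a subset of $Q^{3}$, whose members we call the \defn{triples} of $Q$, subject to two conditions:
\begin{enumerate}
\item $(1,x,x)$ and $(x,1,x)$ are triples, for every $x\in Q$;
\item two triples which agree in two positions are equal.
\end{enumerate}
A triple $(x,y,z)$ is read as $xy=z$. It is \defn{proper} when $x\neq1$ and $y\neq 1$, so the improper triples are those in (1). Morphisms are pointed maps which preserve triples. A loop is a partial loop through its multiplication table, and a morphism between loops is then just a homomorphism.

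\begin{definition}
The \defn{projective plane} $PQ$ of a partial loop $Q$ is the following simplicial set. It has one vertex, its $1$-simplices are the elements of $Q$, its $2$-simplices are the triples $t=(x,y,z)$, with
\[
d_{2}t=x,\qquad d_{0}t=y,\qquad d_{1}t=z,
\]
and all higher simplices are degenerate. The degenerate $1$-simplex is $1$, and the degenerate $2$-simplices are $s_{0}x=(1,x,x)$ and $s_{1}x=(x,1,x)$.
\end{definition}

We use the same notation for the geometric realisation of $PQ$.

\subsection{Free completion}

A \defn{gap} of $Q$ is an equation of one of the forms
\[
x\cdot y={?},\qquad x\cdot{?}=z,\qquad {?}\cdot y=z,
\]
with given entries in $Q$, which has no solution in $Q$. Let $Q^{+}$ be obtained by adjoining, for each gap, a new element $c$, the triple which says that $c$ solves this gap, and the two improper triples of $c$.

The triple which fills a gap is proper, by (1). It has exactly one new entry, and this entry occurs in no other proper triple. Hence it cannot agree in two positions with an old triple, with the triple of another gap, or with a new improper triple. So $Q^{+}$ is a partial loop. The union of the chain $Q\subseteq Q^{+}\subseteq Q^{++}\subseteq\cdots$ has no gaps and thus is a loop $LQ$, the \defn{free completion} of $Q$ (see~\cite{Bates, Evans}).

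A morphism from $Q$ to a loop extends uniquely to $Q^{+}$, and therefore to $LQ$. In particular, if $Q$ has no proper triples, then $LQ$ is the free loop on $Q\setminus\{1\}$.

An inclusion of partial loops $Q'\subseteq Q$ is \defn{closed} when every triple of $Q$ which has entries from $Q'$ in two positions is a triple of $Q'$.

\begin{lemma}\label{Lemma-Completion}
For any partial loop $Q$, the inclusion $PQ\to PLQ$ is a homotopy equivalence. If $Q'\subseteq Q$ is closed, then $LQ'\to LQ$ is injective.
\end{lemma}
\begin{proof}
A gap is a two-dimensional horn in $PQ$, and $PQ^{+}$ is obtained by freely filling these horns. So $PQ\to PLQ$ is an anodyne extension.

If $Q'\subseteq Q$ is closed then every gap of $Q'$ is a gap of $Q$, so that $(Q')^{+}\subseteq Q^{+}$. This inclusion is again closed. Indeed, suppose that the triple filling a gap of $Q$ has two entries in $(Q')^{+}$. Then either its two old entries lie in $Q'$, or its new entry lies in~$(Q')^{+}$; in both cases the gap is a gap of $Q'$. For old or improper triples the condition is clear. The second claim follows by induction.
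\end{proof}

\section{The homology in terms of homotopy groups}\label{Section-Homology}

\subsection{Resolutions}

We use Quillen's model structure on simplicial loops~\cite[II.4]{Quillen}. Its weak equivalences and fibrations are those of the underlying simplicial sets, and the free loop functor takes inclusions to cofibrations and anodyne extensions to trivial cofibrations. Every object is fibrant, since loops have a Mal'tsev operation.

A \defn{resolution} of a loop $B$ is a weak equivalence from a cofibrant simplicial loop to the constant simplicial loop $B$. The comonadic resolution is an example. A homomorphism lifts to any two resolutions of its domain and codomain, uniquely up to simplicial homotopy. Since a functor applied degreewise preserves simplicial homotopies, any resolution may be used in~\eqref{Homology}.

\subsection{The simplicial loop of a table}\label{Subsection-Table}

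Given a partial loop $Q$, let $S(Q)$ be the simplicial loop freely generated by a vertex $\gen{x}$ for each $x\neq1$ in $Q$ and an edge $e_{t}$ for each proper triple $t=(x,y,z)$, with faces
\[
d_{1}e_{t}=\gen{x}\gen{y},\qquad d_{0}e_{t}=\gen{z}.
\]
Here $\gen{1}=1$. The object $S(Q)$ is cofibrant. Putting $e_{t}=s_{0}\gen{z}$ when $t$ is improper makes $S$ a functor, and $\gen{x}\mapsto x$, $e_{t}\mapsto z$ defines a natural augmentation $S(Q)\to LQ$.

When $B$ is a loop, its triples correspond to the pairs $(x,y)\in B^{2}$. An edge has $n$ iterated degeneracies in degree $n$. So $S(B)_{n}$ is the loop with generators $\gen{x}$ and~$e^{i}_{x,y}$, where $x$, $y\in B$ and $1\leq i\leq n$, and with relations
\[
\gen{1}=1,\qquad e^{i}_{1,x}=\gen{x}=e^{i}_{x,1}.
\]
This presentation does not involve the multiplication of $B$, which only enters through the face maps. We shall make repeated use of the consequence:
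\begin{equation}\label{Key}
\text{\emph{for each $n$, the functor $B\mapsto S(B)_{n}$ factors through pointed sets.}}
\end{equation}

\begin{theorem}\label{Theorem-Resolution}
For every partial loop $Q$, the augmentation $S(Q)\to LQ$ is a resolution. In particular, every loop $B$ has a natural resolution $S(B)$ which is freely generated in degrees $0$ and $1$.
\end{theorem}
\begin{proof}
We first show that $S(Q)\to S(LQ)$ is a trivial cofibration. Consider a morphism of simplicial loops $h\colon S(Q)\to Z$. To extend it to $S(Q^{+})$ we must choose, for each gap with new element $c$ and new triple $t$, a vertex $h\gen{c}$ and an edge $h(e_{t})$ with the appropriate faces. One face of $e_{t}$ lies in $S(Q)$. The other one is $\gen{c}$, $\gen{x}\gen{c}$ or~$\gen{c}\gen{y}$, with $x$, $y\in Q$. Since $Z_{0}$ is a loop, any value of this second face arises from exactly one value of $h\gen{c}$. An extension of $h$ thus amounts to the choice, for each gap, of an edge of $Z$ with one prescribed end.

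This means that $S(Q)\to S(Q^{+})$ is a pushout of a sum of morphisms obtained by applying the free loop functor to a vertex inclusion $\Delta^{0}\to\Delta^{1}$. So it is a trivial cofibration, and so is the countable composite $S(Q)\to S(LQ)$.

It remains to prove that $S(B)\to B$ is a weak equivalence for every loop $B$. Suppose first that $B$ is free, so that $B=LQ$ where $Q$ has no proper triples. Then $S(Q)$ is the constant simplicial loop $B$ and the composite $S(Q)\to S(B)\to B$ is the identity, so the claim follows from the first part.

For a general $B$, let $F_{\bullet}\to B$ be the comonadic resolution, and let $D$ be the diagonal of the bisimplicial loop $(m,n)\mapsto S(F_{m})_{n}$. There is a commutative square
\[
\begin{array}{ccc}
D & \longrightarrow & F_{\bullet}\\
\big\downarrow & & \big\downarrow\\
S(B) & \longrightarrow & B.
\end{array}
\]
A map of bisimplicial sets which is a weak equivalence for each value of one of the indices induces a weak equivalence of diagonals~\cite[IV.1]{GJ}. For each $m$ the loop $F_{m}$ is free, so $S(F_{m})\to F_{m}$ is a weak equivalence. Hence so is $D\to F_{\bullet}$.

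Now $F_{\bullet}\to B$ is a weak equivalence of pointed Kan complexes, and therefore a pointed simplicial homotopy equivalence. By~\eqref{Key}, the map $S(F_{\bullet})_{n}\to S(B)_{n}$ is then a simplicial homotopy equivalence for each $n$. So $D\to S(B)$ is a weak equivalence as well. Three sides of the square being weak equivalences, so is the fourth.
\end{proof}

\subsection{Kan's loop group}

Let $X$ be a simplicial set with one vertex. Kan's simplicial group $GX$ is generated in degree $n$ by symbols $\tau x$ for $x\in X_{n+1}$, subject to $\tau s_{0}x=1$, with
\[
d_{0}\tau x=(\tau d_{1}x)(\tau d_{0}x)^{-1},\qquad d_{i}\tau x=\tau d_{i+1}x\quad(i>0),\qquad s_{i}\tau x=\tau s_{i+1}x.
\]
It is a free simplicial group with one generator of degree $n$ for each non-degenerate $(n+1)$-simplex of $X$. There is a natural weak equivalence $X\to\overline{W}GX$ to its classifying space, so $\pi_{n}GX\cong\pi_{n+1}X$. Moreover, the $n$-th homotopy group of the abelianisation of $GX$ is $H_{n+1}(X;\Z)$. See~\cite{Kan} and~\cite[Chapter~V]{GJ}.

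We can now prove the main theorem.

\begin{theorem}\label{Theorem-Main}
For every loop $B$ there is a natural isomorphism of simplicial groups $\gp S(B)\cong GPB$. Consequently, there are natural isomorphisms
\[
H_{n}(B,\Gp)\cong\pi_{n}(PB)\qquad\text{and}\qquad H_{n}(B,\Ab)\cong H_{n}(PB;\Z)
\]
for all $n\geq1$.
\end{theorem}
\begin{proof}
The simplicial group $\gp S(B)$ is freely generated by the vertices $\gen{x}$ and the edges~$e_{t}$. For a triple $t=(x,y,z)$ we have $d_{0}\tau t=(\tau z)(\tau y)^{-1}$ and $d_{1}\tau t=\tau x$. Hence
\[
\gen{x}\mapsto\tau x,\qquad e_{t}\mapsto(\tau t)(s_{0}\tau y)
\]
defines a morphism $\gp S(B)\to GPB$. Its inverse is given by $\tau x\mapsto\gen{x}$ and $\tau t\mapsto e_{t}(s_{0}\gen{y})^{-1}$. The formula for the image of $e_{t}$ remains valid for improper triples: it gives $s_{0}\tau y$ when $t=s_{0}y$, and $s_{0}\tau x$ when $t=s_{1}x$. So the isomorphism is natural. Theorem~\ref{Theorem-Resolution} now yields
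\[
H_{n}(B,\Gp)\cong\pi_{n-1}(\gp S(B))\cong\pi_{n-1}(GPB)\cong\pi_{n}(PB),
\]
and the second formula follows by abelianising $GPB$.
\end{proof}

\begin{corollary}\label{Corollary-Structure}
Let $B$ be a loop, $T$ its set of proper triples and $\Pi=\gp B$.
\begin{enumerate}
\item There is an exact sequence
\[
0\to H_{2}(B,\Gp)\to\Z[\Pi]^{(T)}\to\Z[\Pi]^{(B\setminus\{1\})}\to\Z[\Pi]\to\Z\to0.
\]
In particular, $H_{2}(B,\Gp)$ is a free abelian group.
\item For $n\geq2$, the group $H_{n}(B,\Gp)$ is the $n$-th homotopy group of a wedge of $2$-spheres indexed by a basis of $H_{2}(B,\Gp)$.
\item If $H_{n}(B,\Gp)=0$ for one $n\geq2$, then $H_{n}(B,\Gp)=0$ for all $n\geq2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The fundamental group of $PB$ is $H_{1}(B,\Gp)=\Pi$. Let $U$ be the universal cover of $PB$. By the Hurewicz theorem $H_{2}(B,\Gp)\cong\pi_{2}U\cong H_{2}(U;\Z)$, so the cellular chain complex of $U$ gives (1). A basis of $\pi_{2}U$ determines a map from a wedge of $2$-spheres to $U$. This is a homology isomorphism of simply connected complexes, hence a homotopy equivalence, which proves (2). If the basis is empty then $U$ is contractible. Otherwise $\pi_{n}(\Sph^{2})$ is a direct summand of $H_{n}(B,\Gp)$, and $\pi_{n}(\Sph^{2})\neq0$ for all $n\geq2$ by~\cite{IMW}.
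\end{proof}

\section{The relative commutator in terms of homotopy groups}\label{Section-Commutator}

In this section we show that the functor $P$ detects centrality with respect to $\Gp$ in every dimension. The necessary background is taken from~\cite{EGVdL} and~\cite{EGoeVdL}.

\subsection{Higher central extensions}

An \defn{$n$-cube} $f$ is a commutative diagram $(A_{J})$ indexed by the subsets of $\{1,\dots,n\}$, with arrows $A_{J}\to A_{J'}$ for $J\subseteq J'$. We write $K(f)$ for the intersection of the kernels of the $n$ arrows $A_{\emptyset}\to A_{\{i\}}$; when $n=0$, this is $A_{\emptyset}$. An $n$-cube of loops is an \defn{$n$-fold extension} when the comparison map
\begin{equation}\label{Comparison}
A_{J}\to\lim_{J'\supsetneq J}A_{J'}
\end{equation}
is surjective for every proper subset $J$.

For $n\geq1$, an $n$-fold extension may be viewed as a morphism $f\colon X\to Y$ of $(n-1)$-fold extensions. Since extensions are stable under pullback, the kernel pair $R=X\times_{Y}X$ and the cube $R'=X\times_{Y}X\times_{Y}X$ are $(n-1)$-fold extensions too. We denote the projections of $R$ by $f_{0}$ and $f_{1}$.

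The \defn{relative commutator} $[f]_{\Gp}\subseteq K(f)$ is defined inductively. For a loop $A$ it is $[A]_{\Gp}=[A,A,A]$, and for $n\geq 1$ it is
\[
[f]_{\Gp}=f_{1}\bigl(K(f_{0})\cap[R]_{\Gp}\bigr).
\]
By~\cite[Section~4]{EGVdL}, this is a normal subloop of $A_{\emptyset}$, it is trivial precisely when $f$ is central in the sense of categorical Galois theory, and dividing $A_{\emptyset}$ by it gives the reflection of $f$ into the $n$-fold central extensions. For $n=1$ these are the central extensions of Janelidze and Kelly~\cite{JK}, and for $n=2$ the double central extensions used in~\cite{EVdL}.

\subsection{Total fibres}

Let $\Fib(f)$ be the \defn{total homotopy fibre} of the cube of pointed spaces $Pf$. So $\Fib(A)=PA$ for a loop $A$, and for $f\colon X\to Y$ the space $\Fib(f)$ is the homotopy fibre of $\Fib(X)\to\Fib(Y)$. An element of $K(f)$ is a closed edge of $PA_{\emptyset}$ which becomes constant at all other vertices of the cube. It therefore determines an element of $\pi_{1}\Fib(f)$.

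\begin{theorem}\label{Theorem-Commutator}
For every $n$-fold extension of loops $f$, the space $\Fib(f)$ is connected and
\[
\frac{K(f)}{[f]_{\Gp}}\cong\pi_{1}\Fib(f).
\]
In particular, $f$ is central with respect to $\Gp$ if and only if the map $K(f)\to\pi_{1}\Fib(f)$ is injective.
\end{theorem}
\begin{proof}
For any $n$-cube of loops $f$, consider the simplicial group $\Omega(f)=K(\gp S(f))$. By~\eqref{Key}, in each degree it is a functor of the underlying cube of pointed sets. If $k$, $l\in K(f)$ then $\gen{k}$ and $e_{(k,l,kl)}$ lie in $\Omega(f)$. So $k\mapsto\gen{k}$ induces a natural homomorphism
\[
\kappa_{f}\colon K(f)\to\pi_{0}\Omega(f).
\]

An $n$-fold extension $f\colon X\to Y$ has a section $s$ as a morphism of $(n-1)$-cubes of pointed sets. Indeed, the components $s_{J}\colon Y_{J}\to X_{J}$ may be chosen by descending induction on $J$, each choice being a lifting through the surjection~\eqref{Comparison}. It follows that
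\[
0\to\Omega(f)\to\Omega(X)\to\Omega(Y)\to0
\]
is exact. The functor $\overline{W}$ takes such a sequence to a fibre sequence. By Theorem~\ref{Theorem-Main} and induction on $n$, the space $\Fib(f)$ is thus naturally weakly equivalent to $\overline{W}\Omega(f)$. So it is connected, with fundamental group $\pi_{0}\Omega(f)$.

We prove by induction on $n$ that $\kappa_{f}$ is surjective with kernel $[f]_{\Gp}$. For $n=0$ this says that $\pi_{0}(\gp S(A))=\gp A$. Let $n\geq1$.

First consider a morphism $g\colon X'\to Y'$ of $(n-1)$-fold extensions which has a \emph{homomorphic} section $\delta$. Then $\Omega(X')\to\Omega(Y')$ is a split epimorphism of simplicial groups with kernel $\Omega(g)$. By the induction hypothesis, $\pi_{0}\Omega(g)$ is the kernel of
\[
K(X')/[X']_{\Gp}\to K(Y')/[Y']_{\Gp}.
\]
If $a$ represents an element of this kernel, then $\delta g(a)\in[X']_{\Gp}$, so the same element is represented by $a/\delta g(a)\in K(g)$. Hence $\kappa_{g}$ is surjective with kernel $K(g)\cap[X']_{\Gp}$.

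Now let $f\colon X\to Y$ be any $n$-fold extension. The above applies to
\[
f_{0}\colon R\to X\colon(a,c)\mapsto a\qquad\text{and}\qquad g\colon R'\to R\colon(a,b,c)\mapsto(a,b).
\]
Define morphisms of $n$-cubes $u$, $v\colon g\to f_{0}$ and $w\colon f_{0}\to f$ by the following formulae, on domains and codomains respectively:
\begin{align*}
u(a,b,c)&=(b,c), & v(a,b,c)&=(a,c), & w(a,c)&=c,\\
u(a,b)&=b, & v(a,b)&=a, & w(a)&=f(a).
\end{align*}
The morphism $w$ maps $K(f_{0})=\{(1,k)\mid k\in K(f)\}$ isomorphically onto $K(f)$, and it maps the kernel $K(f_{0})\cap[R]_{\Gp}$ of $\kappa_{f_{0}}$ onto $[f]_{\Gp}$. So it suffices to show that $w$ induces an isomorphism $\pi_{0}\Omega(f_{0})\to\pi_{0}\Omega(f)$.

The section $s$ gives morphisms of cubes of pointed sets $i\colon f\to f_{0}$ and $j\colon f_{0}\to g$:
\begin{align*}
i(c)&=(sf(c),c), & j(b,c)&=(sf(b),b,c),\\
i(y)&=s(y), & j(b)&=(sf(b),b).
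\end{align*}
We have $wu=wv$, $wi=1$, $uj=1$ and $vj=iw$, so that $w$ is a split coequaliser of $u$ and $v$ among cubes of pointed sets. Hence
\[
\Omega(g)\rightrightarrows\Omega(f_{0})\to\Omega(f)
\]
is a coequaliser of groups in each degree, and it remains a coequaliser after applying the left adjoint $\pi_{0}$. But $u$ and $v$ agree on $K(g)=\{(1,1,k)\mid k\in K(f)\}$, and $\kappa_{g}$ is surjective. So they induce the same map on $\pi_{0}\Omega(g)$, and the coequaliser $\pi_{0}\Omega(f_{0})\to\pi_{0}\Omega(f)$ is an isomorphism.
\end{proof}

For a pointed map $V\to W$ we write $\pi_{2}(W,V)$ for the fundamental group of its homotopy fibre.

\begin{corollary}
Let $K$, $M$ and $N$ be normal subloops of a loop $A$, with $A=M\cdot N$. Then
\begin{align*}
K/[K,A,A]&\cong\pi_{2}\bigl(P(A/K),\,PA\bigr),\\
(M\cap N)/[M,N,A]&\cong\pi_{2}\bigl(P(A/M)\times P(A/N),\,PA\bigr).
\end{align*}
\end{corollary}
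\begin{proof}
By~\cite[Section~4]{EVdL}, the relative commutator of $A\to A/K$ is $[K,A,A]$. This gives the first formula.

Let $f$ be the double extension with vertices $A$, $A/M$, $A/N$ and $0$, so that $\Fib(f)$ is the homotopy fibre of $PA\to P(A/M)\times P(A/N)$. By the same reference, $[M,N,A]$ is the smallest normal subloop $J$ such that the corresponding square for the images of $M$ and $N$ in $A/J$ is central. The subloop $[f]_{\Gp}\subseteq M\cap N$ has this property, and by functoriality it is contained in any $J$ which has it. So $[f]_{\Gp}=[M,N,A]$.
\end{proof}

\section{Two-dimensional complexes}\label{Section-Whitehead}

Group relations cannot simply be entered into a multiplication table, since they may conflict with the cancellation laws. We avoid such conflicts by inserting a contractible piece into each relation.

\begin{theorem}\label{Theorem-Realisation}
Let $X$ be a connected CW complex of dimension at most two and $X'$ a non-empty connected subcomplex. There is a loop $B$ with a subloop $B'$ such that the pair $(X,X')$ is homotopy equivalent to $(PB,PB')$. If $X$ is finite, then $B$ and~$B'$ may be chosen finitely presented.
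\end{theorem}
\begin{proof}
Extend a maximal tree of $X'$ to one of $X$, collapse it, and deform the attaching maps to edge paths. We may then assume that $X$ is the complex of a group presentation $\gen{E\mid R}$ and $X'$ that of a subpresentation $\gen{E'\mid R'}$, where $R$ is an indexed family of words. Let $F$ be the free loop on $E$ and $F'\subseteq F$ the free loop on~$E'$. Lift each $r\in R$ to an element $\hat{r}\in F$, taking $\hat{r}\in F'$ when $r\in R'$.

For each $r$, adjoin to $F$ four new elements $a$, $b$, $c$, $d$, their improper triples, and the five proper triples
\begin{equation}\label{Gadget}
(a,a,b),\qquad(b,b,c),\qquad(a,c,d),\qquad(c,b,d),\qquad(d,d,\hat{r}).
\end{equation}
By inspection, no two distinct triples agree in two positions, so the result is a partial loop $Q$.

The first four triples in~\eqref{Gadget} span a subcomplex $D_{r}$ of $PQ$. In its fundamental group we have $b=a^{2}$, $c=a^{4}$ and $a^{5}=d=a^{6}$, so this group is trivial. As $D_{r}$ is two-dimensional with Euler characteristic $1$, it is contractible. Collapsing the wedge of all the $D_{r}$ turns $PQ$ into $PF$ with a disc attached along each edge $\hat{r}$. By Lemma~\ref{Lemma-Completion}, the complex $PF$ deformation retracts onto the wedge of circles indexed by $E$, and $\hat{r}$ represents $r$ in $\pi_{1}(PF)=\gp F$. Thus $PQ\simeq X$, and the same lemma gives $PB\simeq X$ for $B=LQ$.

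Applied to $F'$ and $R'$, the construction gives a partial loop $Q'\subseteq Q$. This inclusion is closed, because $F'$ is a subloop of $F$ and because, for $r\notin R'$, a triple in~\eqref{Gadget} has at most one entry in $Q'$. So $B'=LQ'$ is a subloop of $B$. The equivalences above restrict to equivalences of the corresponding subcomplexes, hence are equivalences of CW pairs. Finally, $B$ is presented by the generators $E$ together with four generators and five relations for each $r\in R$, and similarly for $B'$.
\end{proof}

\begin{corollary}\label{Corollary-Whitehead}
The following statements are equivalent.
\begin{enumerate}
\item Every connected subcomplex of an aspherical two-dimensional CW complex is aspherical.
\item If $B$ is a loop with $H_{2}(B,\Gp)=0$, then $H_{2}(B',\Gp)=0$ for every subloop $B'$ of $B$.
\item If $K$ is a normal subloop of a free loop $F$ and $K\cap[F,F,F]=[K,F,F]$, then $K\cap[A,A,A]=[K,A,A]$ for every subloop $A$ of $F$ containing $K$.
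\end{enumerate}
\end{corollary}
\begin{proof}
A connected two-dimensional complex is aspherical exactly when its second homotopy group vanishes. Since $PB'$ is a subcomplex of $PB$, Theorem~\ref{Theorem-Main} shows that (1) implies (2), and the converse follows from Theorem~\ref{Theorem-Realisation}. The subloops of $F/K$ are the $A/K$ with $K\subseteq A\subseteq F$, and subloops of free loops are free~\cite{Bates}. So (2) and (3) are equivalent by~\eqref{Hopf}.
\end{proof}

\section{Cohomological dimension}\label{Section-Free}

The first four triples in~\eqref{Gadget} generate a non-trivial loop whose projective plane is contractible. So homology relative to $\Gp$ does not recognise the free loops. We now show that cohomology with arbitrary coefficients does.

\subsection{Cohomology}\label{Subsection-Cohomology}

A \defn{module} over a loop $B$ is an abelian group object $E\to B$ in the category of loops over $B$. Its fibres $E_{x}$ are abelian groups. The homomorphisms over $B$ from the terms of a resolution to $E$ form a cosimplicial abelian group, whose $n$-th cohomology is $H^{n+1}(B,E)$; see~\cite[II.5]{Quillen}, where the degrees are one lower.

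Take the resolution $S(B)$. A normalised cochain vanishes on degenerate elements, and these generate $S(B)_{n}$ when $n\geq2$. Hence the normalised complex has only two terms:
\begin{equation}\label{Cochains}
\partial\colon\prod_{x\neq1}E_{x}\to\prod_{(x,y,z)\in T}E_{z},\qquad(\partial\sigma)(x,y,z)=\sigma(z)-\sigma(x)\cdot\sigma(y).
\end{equation}
Here $T$ is the set of proper triples, $\sigma(1)$ is the unit of $E$, and the dot is the multiplication of $E$. The cokernel of $\partial$ is $H^{2}(B,E)$.

The next proof uses an analogue of M.~Hall's confined configurations~\cite{Hall}, and a reduction to countable steps in the manner of Kaplansky~\cite{Kaplansky}.

\begin{theorem}\label{Theorem-Free}
Let $B$ be a loop. Then $H^{n}(B,E)=0$ for all modules $E$ and all $n\geq3$. Moreover, the following are equivalent:
\begin{enumerate}
\item $B$ is free;
\item every extension of $B$ whose kernel is an abelian group splits;
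\item $H^{2}(B,E)=0$ for all modules $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim was shown in~\ref{Subsection-Cohomology}. A free loop is projective and is its own resolution, so (1) implies (2) and (3).

For the converses, let $\Lambda$ be the ring of Laurent polynomials over $\Q$ in variables $\varphi_{t}$ and $\psi_{t}$, for $t\in T$. Let $V$ be the free $\Lambda$-module with basis $(\theta_{t})_{t\in T}$. For improper $t$, put $\varphi_{t}=\psi_{t}=1$ and $\theta_{t}=0$. The multiplication
\[
(v,x)(w,y)=(\varphi_{t}v+\psi_{t}w+\theta_{t},\,xy),\qquad t=(x,y,xy),
\]
makes $V\times B$ a loop, which is an extension of $B$ with kernel $V$. Omitting $\theta_{t}$ gives a module over $B$. From a splitting of the extension, or from the surjectivity of~\eqref{Cochains} for the module, we obtain a map $\sigma\colon B\to V$ with $\sigma(1)=0$ and
\begin{equation}\label{Splitting}
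\theta_{t}=\sigma(z)-\varphi_{t}\sigma(x)-\psi_{t}\sigma(y)\qquad\text{for all }t=(x,y,z)\in T.
\end{equation}
We deduce from this that $B$ is free. Let $T_{x}\subseteq T$ be the support of $\sigma(x)$, a finite set. All subsets $H$ of $B$ considered below contain $1$.

\emph{Step 1: confined sets.} Call a finite set $C\subseteq T$ \defn{confined over $H$} when no element of $B\setminus H$ occurs exactly once among the entries of the triples in $C$, counted with multiplicity. We claim that in this case
\begin{equation}\label{Bound}
C\subseteq\bigcup_{x\in H}T_{x}.
\end{equation}
Since $C$ is confined, we may give the three entries of each $t\in C$ non-zero rational weights $\alpha_{t}$, $\beta_{t}$, $\gamma_{t}$ such that, for each element outside $H$, the weights of its occurrences add up to zero. Specialise $\varphi_{t}$ to $-\alpha_{t}/\gamma_{t}$ and $\psi_{t}$ to $-\beta_{t}/\gamma_{t}$ for $t\in C$, and the other variables to $1$. Let $\overline{\sigma}\colon B\to\Q^{(T)}$ be the specialisation of $\sigma$. Then~\eqref{Splitting} gives
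\[
\sum_{t\in C}\gamma_{t}\theta_{t}=\sum_{t=(x,y,z)\in C}\bigl(\alpha_{t}\overline{\sigma}(x)+\beta_{t}\overline{\sigma}(y)+\gamma_{t}\overline{\sigma}(z)\bigr).
\]
The right hand side is a linear combination of the $\overline{\sigma}(x)$ with $x\in H$. Comparing supports proves~\eqref{Bound}.

\emph{Step 2: a filtration with finite steps.} Let $\overline{H}$ consist of $H$ and the entries of all sets confined over $H$. This operation is monotone. Call $H$ \defn{saturated} when $\overline{H}=H$. Since confined sets are finite, the union of a chain of saturated sets is saturated.

Each set $\overline{H}$ is saturated. Indeed, let $C$ be confined over $\overline{H}$. For each entry of $C$ which lies in $\overline{H}\setminus H$, choose a set confined over $H$ in which it occurs. The union of these sets with $C$ is confined over $H$, so all entries of $C$ lie in $\overline{H}$.

Call $H$ \defn{stable} when it contains the entries of the triples in $T_{x}$ for all $x\in H$. By~\eqref{Bound}, a stable set $H$ is saturated, and $\overline{H\cup W}\setminus H$ is finite for any finite $W\subseteq B$. The set $\{1\}$ is stable, unions of stable sets are stable, and every element lies in a countable stable set. So there is a continuous well-ordered chain of stable sets from $\{1\}$ to $B$ in which each step $H\subseteq H'$ adds countably many elements $x_{1}$, $x_{2}$, \dots. Into each such step we insert the sets $\overline{H\cup\{x_{1},\dots,x_{i}\}}$, which lie in $H'$. We obtain a continuous well-ordered chain of saturated sets from $\{1\}$ to $B$ in which each step adds finitely many elements.

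\emph{Step 3: a basis.} Let $H\subseteq H'$ be a step of the new chain, and let $H\subsetneq H''\subseteq H'$. Some element of $H''\setminus H$ occurs at most once among the proper triples with all entries in $H''$. For otherwise, finitely many of these triples would display two occurrences of each element of $H''\setminus H$. They would form a set confined over $H$ with an entry outside $H$, whereas $H$ is saturated. Starting with $H''=H'$, we remove such elements one at a time, and we order $H'\setminus H$ by reversing the order of removal.

Doing so at each step gives a well-ordering of $B$ with least element $1$, in which every $x\neq1$ occurs at most once among the proper triples with all entries $\leq x$. Let $X$ be the set of those $x\neq 1$ which do not occur there at all. Taking the largest entry is then a bijection from $T$ to $B\setminus(X\cup\{1\})$, and the largest entry of a proper triple occurs in it only once. By transfinite recursion, any map from $X$ to a loop therefore extends uniquely to a pointed map on $B$ which preserves all triples. So $B$ is free on $X$.
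\end{proof}

\section{Example: finite loops and the sphere}\label{Section-Example}

The homology of a finite loop in degrees $n\geq 2$ depends on just two numbers.

\begin{theorem}\label{Theorem-Finite}
Let $B$ be a finite loop of order $b$, let $g$ be the order of $\gp B$, and put
\[
r=g(b^{2}-3b+3)-1.
\]
Then for all $n\geq2$,
\[
H_{n}(B,\Gp)\cong\pi_{n}\Bigl(\bigvee_{i=1}^{r}\Sph^{2}\Bigr).
\]
In particular $H_{2}(B,\Gp)\cong\Z^{r}$ and $H_{3}(B,\Gp)\cong\Z^{r(r+1)/2}$. If $B$ is non-trivial, then $H_{n}(B,\Gp)\neq0$ for all $n\geq2$.
\end{theorem}
\begin{proof}
There are $(b-1)^{2}$ proper triples. By the exact sequence of Corollary~\ref{Corollary-Structure}, the rank of $H_{2}(B,\Gp)$ is
\[
g(b-1)^{2}-g(b-1)+g-1=r.
\]
This is positive when $b\geq3$, and also when $b=2$, since then $g=2$. The value of $\pi_{3}$ is given by Hilton's theorem~\cite{Hilton}, and the other claims follow from Corollary~\ref{Corollary-Structure}.
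\end{proof}

\begin{examples}
A non-associative loop of order $5$ has $g=1$, so its second and third homology groups are $\Z^{12}$ and $\Z^{78}$.

For $B=C_{2}$ we find $r=1$. Choose an $n$-fold presentation of $C_{2}$, that is, an $n$-fold extension $f$ which ends in $C_{2}$ and all of whose other vertices are free loops. Let $F$ be its initial vertex. The higher Hopf formula of~\cite{EGVdL} now reads
\[
\pi_{n+1}(\Sph^{2})\cong H_{n+1}(C_{2},\Gp)\cong\frac{K(f)\cap[F,F,F]}{[f]_{\Gp}},\qquad n\geq1.
\]
For $n=1$, \dots, $5$ these quotients are $\Z$, $\Z$, $\Z/2$, $\Z/2$ and $\Z/12$.
\end{examples}

The homotopy groups of the sphere do not disappear when associativity is replaced by one of its classical weakenings. The following result applies, for instance, to the varieties of Moufang loops and of left Bol loops.

\begin{corollary}
Let $\B$ be a variety of loops which contains $\Gp$ and in which every loop generated by one element is a group. Then $\pi_{n}(\Sph^{2})$ is a direct summand of $H_{n}(C_{2},\B)$ for all $n\geq2$.
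\end{corollary}
\begin{proof}
By Theorem~\ref{Theorem-Resolution} we have $H_{n}(C_{2},\B)\cong\pi_{n-1}(IS(C_{2}))$. The loop $S(C_{2})_{0}$ is free on one generator, so the surjection
\[
q\colon IS(C_{2})\to\gp S(C_{2})\cong GPC_{2}
\]
is bijective in degree $0$. Hence every closed edge lifts to a closed edge, and $q$ is surjective on $\pi_{1}$.

Pass to geometric realisations. The domain of $q$ has a continuous multiplication with a strict unit. The identity component $\Gamma$ of its codomain is a topological group whose classifying space is equivalent to the universal cover $\Sph^{2}$ of $PC_{2}$. Choose a pointed map $a$ from $\Sph^{1}$ to the domain of $q$ such that $qa$ generates $\pi_{1}\Gamma\cong\Z$. The formula
\[
x_{1}x_{2}\cdots x_{k}\mapsto\bigl(\cdots(a(x_{1})a(x_{2}))\cdots\bigr)a(x_{k})
\]
extends $a$ to the free topological monoid $J\Sph^{1}$ on the pointed circle. The composite of this extension with $q$ is a homomorphism $J\Sph^{1}\to\Gamma$. By James's theorem~\cite{James}, the classifying space of $J\Sph^{1}$ is equivalent to $\Sph^{2}$, and the induced self-map of $\Sph^{2}$ has degree~$\pm1$. So $J\Sph^{1}\to\Gamma$ is a weak equivalence, and $q$ induces split epimorphisms on all homotopy groups of positive degree.
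\end{proof}

\end{document}
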